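\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exact stability diagram, drifting droplets and tilt reversal
in illuminated two-component Langmuir monolayers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The model of Reigada, Mikhailov and Sagu\'es for a photoreactive Langmuir
monolayer is treated analytically. The stability problem of the uniform tilted
state is solved for all wave vectors. Oblique modes are never the fastest, and
the threshold is set either by a longitudinal wave or by a transverse
stationary mode that is missing from the original phase diagram. Flowing
droplet lattices and traveling stripes, known so far from simulations, are
constructed as attracting solutions in periodic boxes in a near-critical
regime. For weak splay coupling $\Lambda$, droplets drift along the tilt with a
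speed of order $\Lambda$, while the azimuth turns at a rate of at most order
$\Lambda^6$. Stripes near the wave threshold turn the tilt around and are
stable only when they travel against it.

\vspace{8pt}\noindent PACS: 47.54.-r, 68.47.Pe, 82.40.Ck
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

A soft material driven by a chemical reaction can sustain structures that no
free energy would select, including structures that move. Langmuir monolayers
of azobenzene derivatives provide a well-controlled example. Light switches
their molecules between an elongated and a crumpled form, and Tabe and Yokoyama
found that steady illumination sets orientational waves in motion
\cite{tabe1,tabe3}.

Reigada, Sagu\'es and Mikhailov obtained waves from a model combining phase
separation, reaction and a variable tilt at fixed azimuth \cite{prl}. In
Ref.~\cite{rms} they released the azimuth and added the coupling between splay
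and composition, which is known to produce stripes at equilibrium
\cite{selinger,tabe2}. Their stability analysis was restricted to wave vectors
parallel to the tilt. It indicated that this coupling makes every instability
of the tilted state oscillatory. Nonlinear states were explored by simulation,
which showed droplets and stripes moving along an apparently frozen azimuthal
field.

Later studies turned to modified models, with polarized light
\cite{oty,claret} or chiral molecules \cite{shibata}. To our knowledge, the
full stability problem of Ref.~\cite{rms} has not been solved, and its patterns
have not been obtained analytically. The closest general theory is that of
Rossberg {\it et al.} \cite{rossberg}, who showed for electroconvection that
rolls exert a torque on a spontaneously chosen axis and can be destabilized by
it. We use this idea below. Traveling lattices are also known in ternary
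reactive mixtures \cite{ohta} and in active crystals \cite{menzel}.

The present paper gives the exact stability diagram of the model of
Ref.~\cite{rms} and a nonlinear theory of its periodic patterns. The model is
recalled in Sec.~\ref{model}. In Sec.~\ref{linear} the restriction on the wave
vector is removed, which changes the diagram qualitatively. Existence,
stability and motion of droplets and stripes are derived in
Sec.~\ref{nonlinear}. The results and their limits are discussed in
Sec.~\ref{concl}.

\section{The Model}
\label{model}

Let $c$ be the fraction of elongated molecules and $\vec a$ the projection of
their director onto the monolayer. The dimensionless equations of
Ref.~\cite{rms} are
\begin{equation}
\partial_t c=\nabla^2c+\nabla\cdot[c(1-c)\nabla\mu]+\kappa(1-2c),\qquad
\partial_t\vec a=V\vec a+K\nabla^2\vec a+\Lambda\nabla c,
\label{full}
\end{equation}
with
\[
\mu=-2\chi_0c-\chi_2\nabla^2c+\alpha a^2+\Lambda\nabla\cdot\vec a,\quad
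V=P(c)-\beta a^2,\quad
P(c)=\pi_0+\alpha(1-2c)-\kappa\frac{1-c}{c}.
\]
Here $\kappa$ is the reaction rate, $K$ the Frank constant and $\Lambda$ the
splay coupling. The strength $\chi_0$ of lateral interactions serves as the
control parameter. We take $\chi_2,\alpha,\beta,\kappa,K>0$ and $\Lambda\ge0$.
We also take $\pi_0>\kappa$, since otherwise the uniform state is isotropic and
the direction of the wave vector plays no role. The uniform tilted state has
$c=1/2$ and $a=\bar a=\sqrt{(\pi_0-\kappa)/\beta}$. We abbreviate
\begin{equation}
b=2\beta\bar a^2,\qquad P'=P'(1/2)=2(2\kappa-\alpha),\qquad
g=-2\alpha\bar a^2P'.
\end{equation}

Nonlinear solutions are studied in a periodic box, with averages denoted by
$\av{\cdot}$. Let $\vec e=(\cos\varphi,\sin\varphi)$ be the direction of
$\av{\vec a}$, and let $\perp$ denote rotation by $\pi/2$. We write
$\vec a=f\vec e+h\vec e_\perp$, so that $\av h=0$, and put
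$\vec\ell=\Lambda\vec e$. The orientational equation is then equivalent to
\begin{equation}
\begin{aligned}
\partial_tf&=Vf+K\nabla^2f+\vec\ell\cdot\nabla c+\Omega h,\\
\partial_th&=Vh+K\nabla^2h+\vec\ell_\perp\cdot\nabla c-\Omega f,\\
d\vec\ell/dt&=\Omega\vec\ell_\perp,\qquad
\Omega=\dot\varphi=\av{Vh}/\av f .
\end{aligned}
\label{rot}
\end{equation}
In $\mu$ and $V$ one has $a^2=f^2+h^2$ and
$\Lambda\nabla\cdot\vec a=\vec\ell\cdot\nabla f+\vec\ell_\perp\cdot\nabla h$.
The rotations and reflections of the box are symmetries of this system. They
act on $\vec\ell$ as on a vector, and reflections change the signs of $h$ and
$\Omega$.

The model was derived for small tilts and compositions close to $1/2$. Some of
our results use a precise version of this condition. We make the replacements
\begin{equation}
(\chi_0-2,\ \chi_2,\ K,\ \Lambda,\ \beta)\to
(\delta^2(\chi_0-2),\ \delta^4\chi_2,\ \delta^2K,\ \delta^2\Lambda,\
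\beta/\delta^2),
\label{scale}
\end{equation}
measure lengths in units of $\delta$, and substitute $c=1/2+\delta u$,
$f=\delta(\bar a+\delta w)$ and $h\to\delta^2h$. This gives, without
approximation,
\begin{equation}
\begin{aligned}
\partial_tu&=\tfrac43\nabla^2u^3
+\nabla\cdot[(\tfrac14-\delta^2u^2)\nabla\hat\mu]-2\kappa u,\\
\partial_tw&=(\bar a+\delta w)\hat V+K\nabla^2w+\vec\ell\cdot\nabla u+\Omega h,\\
\partial_th&=\delta\,\hat Vh+K\nabla^2h+\vec\ell_\perp\cdot\nabla u
-(\Omega/\delta)(\bar a+\delta w),
\end{aligned}
\label{landau}
\end{equation}
where
\begin{gather*}
\hat\mu=(4-2\chi_0)u-\chi_2\nabla^2u+\alpha Q+\vec\ell\cdot\nabla w
+\vec\ell_\perp\cdot\nabla h,\qquad Q=2\bar aw+\delta(w^2+h^2),\\
\hat V=P'u-\frac{8\kappa\delta u^2}{1+2\delta u}-\beta Q,\qquad
\Omega=\delta^2\frac{\av{\hat Vh}}{\av{\bar a+\delta w}} .
\end{gather*}
These equations are smooth in $\delta$. Their linear part is independent of
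$\delta$ and coincides with that of Eqs.~(\ref{full}). At $\delta=0$ the only
nonlinear term is $\frac43\nabla^2u^3$. By the {\it Landau regime} we mean
sufficiently small $\delta>0$ at fixed values of the scaled parameters.
Formulas referring to this regime are written in scaled variables.

\section{Nonequilibrium Phenomena: Complete Linear Stability Analysis}
\label{linear}

Consider perturbations proportional to $\exp(i\vec q\cdot\vec r+\gamma t)$,
where $\vec q\ne0$ makes an angle $\theta$ with the tilt. We define
\begin{equation}
M=q^2/4,\quad A=M(4-2\chi_0+\chi_2q^2)+2\kappa,\quad C=Kq^2,\quad B=b+C.
\end{equation}
With the tilt along $x$, the linearization in the variables $(c,a_x,a_y)$ is
\cite{rms}
\[
{\cal L}=\begin{pmatrix}
-A&-M(2\alpha\bar a+i\Lambda q_x)&-iM\Lambda q_y\\
\bar aP'+i\Lambda q_x&-B&0\\
i\Lambda q_y&0&-C
\end{pmatrix}.
\]
We expand $\det(\gamma-{\cal L})$ and write $\gamma+B=(\gamma+C)+b$ in the term
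proportional to $q_y^2$. The characteristic equation becomes
\begin{equation}
(\gamma+C)(\gamma^2+S\gamma+D+iR\cos\theta)=E\sin^2\theta,
\label{char}
\end{equation}
with real coefficients that do not depend on $\theta$:
\begin{equation}
S=A+B,\quad D=AB-M(g+\Lambda^2q^2),\quad R=\kappa\bar a\Lambda q^3,\quad
E=bM\Lambda^2q^2 .
\label{coef}
\end{equation}

For $\Lambda=0$, the case of Refs.~\cite{prl,rms}, the modes decay if and only
if $D>0$ and $S>0$. These conditions read $\chi_0<\chi_T(q)$ and
$\chi_0<\chi_H(q)$, where
\begin{equation}
\chi_T(q)=2+\frac{\chi_2q^2}{2}+\frac{4\kappa}{q^2}-\frac{g}{2B},\qquad
\chi_H(q)=2+\frac{\chi_2q^2}{2}+\frac{4\kappa+2B}{q^2}.
\end{equation}
A threshold written without its argument will denote the minimum over $q$. Thus
$\chi_T$ is the Turing threshold and $\chi_H$ the wave threshold. Each is
attained at a single $q$: $\chi_H(q)$ is convex in $q^2$, so is $\chi_T(q)$ for
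$g\le0$, and for $g>0$ the function $q^4d\chi_T/d(q^2)$ is increasing.

Now let $\Lambda>0$, so that $R,E>0$. The cubic (\ref{char}) need not be
solved, because of a property that plays the role of Squire's theorem for shear
flows \cite{squire}.

{\it At each wave number, every oblique mode has a strictly smaller growth rate
than the fastest of the longitudinal ($\theta=0$) and transverse
($\theta=\pi/2$) modes.}

To prove this, note first that the roots of $\gamma^2+S\gamma+D+iR$ are
$(-S\pm\sqrt\Delta)/2$, with $\Delta=S^2-4D-4iR$ and
$2(\re\sqrt\Delta)^2=|\Delta|+\re\Delta$. Both have $\re\gamma\le0$ exactly
when $S\ge0$ and $|\Delta|\le S^2+4D$, that is, when
\begin{equation}
S>0,\qquad DS^2\ge R^2 .
\label{quad}
\end{equation}
Equality corresponds to one neutral root.

Suppose that, for some $\theta$ with $\sin\theta\cos\theta\ne0$, there is a
root $\lambda+i\omega$ whose real part is at least that of all roots at
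$\theta=0$ and $\pi/2$. The shift $\gamma\to\gamma+\lambda$ preserves the form
of Eq.~(\ref{char}) and the values of $R$ and $E$. It replaces $C$, $S$, $D$ by
$C+\lambda$, $S+2\lambda$, $D+S\lambda+\lambda^2$. We may therefore take
$\lambda=0$.

The longitudinal roots then give $C\ge0$ and Eq.~(\ref{quad}). The real cubic
at $\theta=\pi/2$ has no positive root, so its value at zero is nonnegative.
Hence $CD\ge E$, and in particular $C>0$. Dividing Eq.~(\ref{char}) by
$C+i\omega$ and separating real and imaginary parts, we find
\begin{equation}
\omega^2=D-C\tau,\qquad \omega(S+\tau)=-R\cos\theta,\qquad
\tau\equiv\frac{E\sin^2\theta}{C^2+\omega^2}.
\label{marg}
\end{equation}
The first relation gives $\omega^2\ge D-(E/C)\sin^2\theta\ge D\cos^2\theta>0$.
Since $\tau>0$, the second gives
\[
R^2\cos^2\theta>\omega^2S^2\ge DS^2\cos^2\theta\ge R^2\cos^2\theta .
\]
This contradiction proves the statement.

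It follows that all modes of wave number $q$ decay if and only if
\begin{equation}
S>0,\qquad DS^2>R^2,\qquad CD>E .
\label{crit}
\end{equation}
Indeed, the remaining Routh--Hurwitz condition for the transverse cubic,
$(S+C)(D+SC)>CD-E$, then holds automatically.

The last inequality in Eq.~(\ref{crit}) is equivalent to
$A/M>g/B+\Lambda^2/K$. The first two are equivalent to $S>S_*(q)$, where $S_*$
is the positive root of
\begin{equation}
S_*^2\,[BS_*-B^2-M(g+\Lambda^2q^2)]=R^2 .
\end{equation}
This root is unique by Descartes' rule and is independent of $\chi_0$. Solving
both inequalities for $\chi_0$, we obtain the complete stability diagram.

{\it All modes with $q\ne0$ decay if and only if
$\chi_0<\min(\chi_\perp,\chi_\parallel)$, where}
\begin{equation}
\chi_\perp=\chi_T-\frac{\Lambda^2}{2K},\qquad
\chi_\parallel=\min_q\left[\chi_H(q)-\frac{2S_*(q)}{q^2}\right].
\label{thresholds}
\end{equation}
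{\it If $\chi_\perp<\chi_\parallel$, the critical mode is stationary and its
wave vector is perpendicular to the tilt. If $\chi_\parallel<\chi_\perp$, it is
a wave running in the direction of the tilt with velocity
$\kappa\bar a\Lambda q^2/S_*$.}

The threshold $\chi_\perp$ continues the equilibrium splay instability
\cite{selinger,tabe2} to the illuminated system. It cannot be seen at $q_y=0$,
and it changes the phase diagram of Ref.~\cite{rms} in three ways.

First, splay coupling does not remove the stationary instability. Since
$\chi_\perp<\chi_T$, the region with growing stationary modes becomes larger.

Second, evaluating $\chi_T(q)$ at $q^4=8\kappa/\chi_2$ shows that the uniform
state is unstable whenever
\[
\Lambda^2/K>4-2\chi_0+4\sqrt{2\kappa\chi_2}+|g|/b .
\]
The diagram with splay in Ref.~\cite{rms} is drawn for $K\to0$ at fixed
$\Lambda$. In that limit its uniform tilted phase (region III) does not exist.

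Third, on the transverse neutral curve one has $D=E/C$ and
$S=B+M(g/B+\Lambda^2/K)$. By Eq.~(\ref{crit}), the longitudinal modes of the
same wave number are still damped there exactly when
\begin{equation}
S>R\sqrt{C/E}=\kappa q^2\sqrt{2K/\beta}.
\label{switch}
\end{equation}
This holds for all $q$ if $\Lambda^2/K\ge|g|/b+4\kappa\sqrt{2K/\beta}$. For
strong splay coupling the first instability is therefore always stationary.

\section{Nonequilibrium Phenomena: Nonlinear Patterns}
\label{nonlinear}

Stability will now refer to perturbations with the periodicity of the box. We
use the center manifold theorem in the following form \cite{haragus,lunardi}.
Let the linearization about a steady state be a sectorial operator in a Hilbert
space, with compact resolvent and no eigenvalue of positive real part. Let the
nonlinear terms map its domain smoothly into that space. Then there is a local
invariant manifold of any prescribed finite smoothness, which is a graph over
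the neutral modes and the parameters. It inherits the symmetries, contains all
solutions that stay close to the steady state for all times, and determines
their stability. If the steady state is Lyapunov stable on the manifold, each
nearby solution converges exponentially to a solution on it.

For our equations we take the space $L^2\times H^2\times H^2$ and the domain
$(H^4)^3$. The leading operators $-\chi_2c(1-c)\nabla^4$ and $K\nabla^2$ are
elliptic, and all couplings are relatively compact. The nonlinear terms are
smooth as long as $0<c<1$ and $\av f>0$. Only the condition on the eigenvalues
remains to be checked in each case.

We also need the torque that a small modulation exerts on the tilt
(cf.~\cite{rossberg}). Let $c-1/2=Ue^{iq(x-vt)}+{\rm c.c.}$ The linearized
Eqs.~(\ref{rot}) give the corresponding Fourier amplitudes
\begin{equation}
V_q=\frac{\bar aP'(C-ivq)-ib\Lambda q\cos\varphi}{\bar a(B-ivq)}\,U,\qquad
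h_q=-\frac{i\Lambda q\sin\varphi}{C-ivq}\,U .
\label{Vq}
\end{equation}
Both $V$ and $h$ vanish in the uniform state, so these amplitudes determine
$\Omega$ to second order:
\begin{equation}
\Omega=\Lambda\sin\varphi\;\frac{2}{\bar a}\,\re\frac{iqV_qU^*}{C+ivq}
=\Lambda\sin\varphi\,|U|^2\,T_q(v,\Lambda\cos\varphi),
\label{torque}
\end{equation}
where
\begin{equation}
T_q(v,s)=\frac{2q^2}{\bar a^2}\,
\frac{bs\,(BC+v^2q^2)+\bar aP'v\,(BC+bC+v^2q^2)}
{(B^2+v^2q^2)(C^2+v^2q^2)} .
\label{T}
\end{equation}

\subsection{No splay coupling}
\label{nosplay}

For $\Lambda=0$, the states with $h=0$ form the fixed-azimuth subsystem of
Ref.~\cite{prl}. We consider two kinds of smooth solutions $(c,f)=(c_0,a_0)$ of
this subsystem, with $0<c_0<1$ and $a_0>0$. The first is a stationary lattice
with full hexagonal symmetry, in a box of the same symmetry. The second is a
stripe pattern depending on $x-v_0t$, with $v_0>0$, in a rectangular box.

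We call such a solution a {\it base pattern} if it is linearly stable within
the subsystem. This means that, in its rest frame, the generalized null space
consists of the translation modes and all other eigenvalues have negative real
parts. Base patterns of both kinds exist.

{\it In the Landau regime with $\chi_H<\chi_T$, there are base stripes for
$\chi_0$ slightly above $\chi_H$. If $\chi_T<\chi_H$, there is a base lattice
for any fixed value of $(\chi_0-\chi_T)/(\delta\nu)^2$ in the interval
$(-1/160,\,1/2)$, provided that}
\begin{equation}
\nu=\frac{\alpha\bar a^2}{B}\left(16\kappa-\frac{3CP'^2}{B^2}\right)
\end{equation}
{\it does not vanish at the critical wave number.}

To show this, choose a box whose only critical wave vectors are $\pm q\hat x$
in the first case and $\pm\vec q_{1,2,3}$, with
$\vec q_1+\vec q_2+\vec q_3=0$, in the second. Such boxes can be arbitrarily
large. Let $\epsilon$ be the distance of $\chi_0$ from the threshold, and let
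$U_j$ be the amplitudes of $u$ in the critical modes.

The resonant part of $u^3$ in mode $j$ is
$3(|U_j|^2+2\sum_{m\ne j}|U_m|^2)U_j$. At $\delta=0$, the parameter $\chi_0$
and the nonlinearity enter Eqs.~(\ref{landau}) only through
$\nabla^2(\frac43u^3-\frac12\chi_0u)$. The cubic normal form is therefore
obtained from the linear equation by the substitution
\begin{equation}
\epsilon\to\epsilon-8|U_j|^2-16\sum_{m\ne j}|U_m|^2 .
\label{sub}
\end{equation}
By Eq.~(\ref{char}), the coefficient of $\epsilon$ is
\begin{equation}
\gamma'=\frac{\partial\gamma}{\partial\chi_0}=\frac{2M(\gamma+B)}{2\gamma+S}.
\label{gp}
\end{equation}

At the wave threshold, $S=0$ and $\re\gamma'=M$. The two critical modes are the
waves running to the right and to the left. A single wave has
$|U|^2=\epsilon/8$ at leading order. Perturbations of its amplitude decay at
the rate $2M\epsilon$, and the opposite wave decays at the rate $M\epsilon$.
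This is a nondegenerate Hopf bifurcation with $O(2)$ symmetry to stable
traveling waves \cite{gss}. It remains one for small $\delta$, because the
cubic coefficients are continuous in $\delta$.

At the Turing threshold, $AB=Mg$ and $\gamma'=2MB/S>0$. Put $k=P'/B$. The right
and left null vectors in the variables $(u,w)$ are
\begin{equation}
{\bf r}=(1,\bar ak),\qquad {\bf y}=(1,-2M\alpha\bar a/B),\qquad
{\bf y}\cdot{\bf r}=S/B .
\label{null}
\end{equation}
For $w=\bar aku$, the quadratic terms of Eqs.~(\ref{landau}) at the critical
wave number are
\[
\delta\,u^2\left(-M\alpha\bar a^2k^2,\
\bar a\,[P'k-8\kappa-\tfrac32bk^2]\right),
\]
and the component of $u^2$ in mode 1 is $2U_2^*U_3^*$. Projection with
${\bf y}$ gives the standard hexagon equations \cite{gss}
\begin{equation}
\dot U_1=\gamma'\left\{[\epsilon-8|U_1|^2-16|U_2|^2-16|U_3|^2]U_1
+\delta\nu\,U_2^*U_3^*\right\}
\label{hex}
\end{equation}
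and their cyclic permutations. For $U_j=O(\delta)$ and $\epsilon=O(\delta^2)$,
the omitted terms are $O(\delta^4)$.

Equation (\ref{hex}) has the solution $U_j=\delta\nu z/8$ at
$\epsilon=(\delta\nu)^2(5z^2-z)/8$. Apart from the two translational zeros, its
eigenvalues are $\gamma'(\delta\nu)^2/8$ times
\[
z(1-10z),\qquad 2z(z-1)\ \ \mbox{(twice)},\qquad -3z .
\]
They are negative for $1/10<z<1$, which corresponds to the stated interval. The
implicit function theorem, applied in the hexagonally symmetric subspace,
continues this solution to the full equations. The nonzero eigenvalues keep
their signs for small $\delta$.

\subsection{Weak splay coupling}
\label{weak}

The following result requires neither the Landau regime nor a small amplitude.

{\it For sufficiently small $\Lambda$, every base pattern continues into an
attracting family of solutions of Eqs.~(\ref{full}), labeled by the position
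$\vec X$ of the pattern and the mean azimuth $\varphi$. For a lattice, with
$\varphi$ measured from a mirror line,}
\begin{equation}
d\vec X/dt=(v_1\Lambda+v_3\Lambda^3)\,\vec e+O(\Lambda^5),\qquad
\dot\varphi=\Omega_6\Lambda^6\sin6\varphi+O(\Lambda^8),
\label{lawhex}
\end{equation}
{\it with constants $v_1$, $v_3$, $\Omega_6$. For stripes,}
\begin{equation}
\dot X=v_0+O(\Lambda),\qquad
\dot\varphi=\Lambda\sin\varphi\,[n+O(\Lambda)],\qquad
n=-\frac{\av{\psi\,\partial_xc_0}}{\av{\psi a_0}} .
\label{lawstr}
\end{equation}
{\it Here $\psi$ is the positive null function of the adjoint of the operator}
\begin{equation}
{\cal H}=K\nabla^2+v_0\partial_x+P(c_0)-\beta a_0^2 .
\label{H}
\end{equation}

The derivation uses the reduction near a group orbit and its forced symmetry
breaking \cite{krupa,lauterbach}. We regard $\vec\ell$ in Eqs.~(\ref{rot}) as a
dynamical variable, so that a neighborhood of $\vec\ell=0$ contains all
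azimuths. Let ${\bf Y}_i$ be the left null vectors of the base pattern,
normalized by $\av{{\bf Y}_i\cdot\partial_j(c_0,a_0)}=\delta_{ij}$. For stripes
only $i=j=x$ occurs. We define $\vec X$ by requiring
$\av{{\bf Y}_i\cdot(c-c_0,f-a_0)}=0$ in the frame with origin $\vec X$.
Differentiating this condition in time expresses $d\vec X/dt$ as a smooth
function of $(c,f,h,\vec\ell)$. In this frame the system is autonomous and has
the steady state $(c_0,a_0,0,0)$.

The linearization about this state is block triangular. The $(c,f)$ block is
stable by hypothesis, since the translation modes have been removed. The $h$
block acts on functions of zero mean as
\[
h\mapsto{\cal H}h-a_0\av{{\cal H}h}/\av{a_0},
\]
with $v_0=0$ for a lattice. The equation for $f$ says that ${\cal H}a_0=0$, so
this block is ${\cal H}$ taken modulo $a_0$. By the Krein--Rutman theorem
\cite{smith}, an eigenvalue of a scalar second-order elliptic operator that has
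a positive eigenfunction is algebraically simple, has a positive adjoint
eigenfunction, and exceeds the real parts of all other eigenvalues. Since
$a_0>0$, the $h$ block is stable too. Finally, $d\vec\ell/dt$ has no linear
part.

The center manifold is thus a graph over $\vec\ell$. The modulus
$|\vec\ell|=\Lambda$ is conserved, so the steady state is Lyapunov stable on
the manifold, and all nearby solutions converge to solutions on it. There,
$\Omega$ and $d\vec X/dt$ are smooth functions of $\vec\ell$ that respect the
symmetry of the base pattern.

For a lattice, we identify plane vectors with complex numbers and expand in
monomials $\ell^j\ell^{*m}$. Rotation by $\pi/3$ requires $j-m\equiv1\pmod 6$
in the velocity and $j-m\equiv0\pmod 6$ in $\Omega$. Reflection makes the
coefficients of the velocity real and makes $\Omega$ odd under
$\ell\to\ell^*$. The lowest admissible term of $\Omega$ is thus
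${\rm Im}\,\ell^6$, and Eq.~(\ref{lawhex}) follows. If $\vec e$ lies on a
mirror line, then $\Omega=0$ exactly and the lattice translates rigidly along
this line. Projecting the terms of first order in $\Lambda$ on ${\bf Y}_x$
gives
\begin{equation}
v_1=-\left\langle{\bf Y}_x\cdot
\left(\nabla\cdot[c_0(1-c_0)\nabla\partial_xa_0],\ \partial_xc_0\right)
\right\rangle .
\label{v1}
\end{equation}

For stripes, the reflection $y\to-y$ makes $\Omega$ odd in
$\ell_y=\Lambda\sin\varphi$. At first order the equation for $h$ reads
${\cal H}h=\ell_y\partial_xc_0+\Omega a_0$. Multiplying by $\psi$ and
averaging, we obtain Eq.~(\ref{lawstr}).

It remains to find the signs of $v_1$ and $n$. Consider the lattices of
Sec.~\ref{nosplay}. Rotation by $\pi/3$ permutes the six critical plane waves
cyclically, so each of its eigenvalues occurs once among them. The translation
modes belong to the sectors $e^{\pm i\pi/3}$. In each of these sectors, zero is
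therefore a simple eigenvalue that stays isolated as $\delta\to0$, and its
right and left eigenvectors converge to those given by Eq.~(\ref{null}).
Equation (\ref{v1}) yields
\begin{equation}
v_1\to-\frac{{\bf y}\cdot(-M\bar ak,\,1)}{{\bf y}\cdot{\bf r}}
=\frac{\kappa\bar aq^2}{S}>0 .
\label{v1lim}
\end{equation}

Hence {\it these droplet lattices flow in the direction of the tilt, and cover
a distance of at least order $\Lambda^{-5}$ before the azimuth changes
appreciably.} The factor $\kappa\bar a\Lambda$ was noted for the linear mode in
Ref.~\cite{rms}. The droplet simulation of that work has $\kappa=0.5$, $b=1.5$
and $P'=-1$. Since $B^2\ge4bC$, these values give $\nu>0$ and $k<0$. These
signs describe droplets with increased $c$ and reduced tilt, as reported there.

For stripes, write $c_0-1/2=\sum_qU_qe^{iq(x-v_0t)}$ and normalize
$\av\psi=1$. To first order in the modulation, $\psi_q=V_q/(C+iv_0q)$ for
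$q\ne0$. Comparison with Eq.~(\ref{torque}) then gives
\begin{equation}
n=\sum_{q>0}|U_q|^2\,T_q(v_0,0)+\mbox{terms of third order}.
\label{nsum}
\end{equation}
Every term of the sum has the sign of $P'$. If the wave instability comes first
at $\Lambda=0$, then $S=0$ and $D=-B^2-Mg>0$ at threshold. This forces $g<0$,
that is, $P'>0$. Thus $n>0$ for all small base stripes near this threshold,
including those of Sec.~\ref{nosplay}.

By Eq.~(\ref{lawstr}), $\varphi=0$ is then repelling and $\varphi=\pi$ is
attracting. {\it For weak splay coupling, these stripes are unstable when they
travel along the tilt. They turn the tilt around on the time scale
$(n\Lambda)^{-1}$, and are stable when they travel against it.} The final
direction of propagation relative to the tilt is opposite to the one favored by
linear theory.

\subsection{Arbitrary splay coupling}
\label{strong}

Now fix any $\Lambda>0$ with $\chi_\parallel\ne\chi_\perp$, and consider the
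first instability. Take a rectangular box whose only critical wave vectors are
$\pm q\hat x$. The corresponding azimuth is $\varphi_0=0$ in the longitudinal
case and $\varphi_0=\pi/2$ in the transverse case. The neutral variables are
the amplitude $U$ and $\varphi$. Translation invariance, and the existence of a
uniform state for each $\varphi$, give the reduced equations the form
\begin{equation}
\dot U=U\,F(|U|^2,\varphi,\chi_0),\qquad
\dot\varphi=|U|^2N(|U|^2,\varphi,\chi_0).
\end{equation}
Reflection in the tilt axis makes $\re F$ even and $N$ odd in
$\varphi-\varphi_0$. In the transverse case it also makes $F$ real at
$\varphi_0$.

The threshold is crossed with nonzero speed. In the longitudinal case,
Eq.~(\ref{gp}) gives $\re\gamma'=2M(BS+2\omega^2)/(S^2+4\omega^2)>0$. In the
transverse case, Eq.~(\ref{char}) gives $\gamma'=2MB/(S+E/C^2)>0$. The equation
$\re F=0$ at $\varphi=\varphi_0$ therefore defines a branch of stripes,
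traveling in the first case and stationary in the second. In the Landau regime,
Eq.~(\ref{sub}) shows that this branch is supercritical and stable to changes
of amplitude.

The Jacobian in $(|U|,\varphi)$ is diagonal on the branch. To find its second
entry, we apply Eq.~(\ref{torque}) to the linear eigenmode at the azimuth
$\varphi$. Its growth rate at threshold is $O((\varphi-\varphi_0)^2)$. With an
error of the same order, Eq.~(\ref{marg}) gives
$v=\kappa\bar a\Lambda q^2\cos\varphi/(S+\tau)$. The azimuthal eigenvalue is
then
\begin{equation}
\lambda_\varphi=\pm\frac{4\Lambda^2q^2\,\Theta}{(B^2+\omega^2)(C^2+\omega^2)}
\,|U|^2+O(|U|^4),
\label{lam}
\end{equation}
\begin{equation}
\Theta=\beta(BC+\omega^2)
+(2\kappa-\alpha)\frac{\kappa q^2}{S+\tau}(BC+bC+\omega^2).
\end{equation}
The upper sign applies to longitudinal stripes, with $\tau=0$ and $\omega^2=D$.
The lower sign applies to transverse stripes, with $\omega=0$ and $\tau=E/C^2$.

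By Eq.~(\ref{switch}), $\kappa q^2/S$ is larger than $\sqrt{\beta/(2K)}$ in the
longitudinal case and smaller than this value in the transverse case. Using
also $b<B$, we obtain three criteria that do not involve $\Lambda$.

{\it At onset, traveling stripes are unstable if $\alpha\le2\kappa$, and
azimuthally stable if $\alpha\ge2\kappa+\sqrt{2\beta K}$. Stationary stripes
are azimuthally stable if $\alpha\le2\kappa+\sqrt{\beta K/2}$. In the Landau
regime, azimuthally stable stripes at onset are stable.}

In the Landau regime the instability is not confined to onset. Let
$c=c_0(x-vt)$ and $\vec a=(a_0(x-vt),0)$, with $a_0>0$, be any stripe solution
of Eqs.~(\ref{full}). Perturbations of $a_y$ that are independent of $y$ obey
$\partial_ta_y={\cal H}a_y$, with $v$ in place of $v_0$ in Eq.~(\ref{H}). Now
${\cal H}a_0=-\Lambda\partial_xc_0$. Multiplying this by the positive principal
eigenfunction $\psi$ of the adjoint operator, we find the exact principal
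eigenvalue
\[
\lambda_\varphi=-\Lambda\av{\psi\,\partial_xc_0}/\av{\psi a_0}.
\]

Consider a family of such stripes whose scaled profile and velocity converge as
$\delta\to0$, and let $u_q$ be the Fourier coefficients of the limit. Since
$V=O(\delta)$, the expansion leading to Eq.~(\ref{nsum}) applies and gives
\begin{equation}
\lambda_\varphi=\delta^2\Big[\Lambda\sum_{q>0}|u_q|^2T_q(v,\Lambda)+o(1)\Big].
\end{equation}
For $\alpha\le2\kappa$ and $v\ge0$, every $T_q$ is positive. Stripes running
along the tilt are then unstable for small $\delta$, whatever the amplitude and
shape of the nonconstant limiting profile.

Finally, the limit $\delta=0$ admits an exact equation for the velocity. It is
of the kind known for linearly coupled active models \cite{thiele}. Here
$\vec e$ is constant, and we take it along $x$. Let $u$, $w$ and $h$ be
periodic functions of $(x-vt,y)$. Their Fourier coefficients at $\vec q\ne0$
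satisfy
\[
w_{\vec q}=\frac{\bar aP'+i\Lambda q_x}{B-ivq_x}\,u_{\vec q},\qquad
h_{\vec q}=\frac{i\Lambda q_y}{C-ivq_x}\,u_{\vec q},
\]
so that the first of Eqs.~(\ref{landau}) becomes
\[
\left[\frac{A-ivq_x}{M}
-\frac{g+\Lambda^2q_x^2-4i\kappa\bar a\Lambda q_x}{B-ivq_x}
-\frac{\Lambda^2q_y^2}{C-ivq_x}\right]u_{\vec q}
+\frac{16}{3}(u^3)_{\vec q}=0 .
\]
We multiply by $q_xu^*_{\vec q}$, sum over $\vec q$ and take the imaginary
part. The cubic term drops out because $\av{u^3\partial_xu}=0$. What remains is
\begin{equation}
v\sum_{\vec q\ne0}q_x^2|u_{\vec q}|^2
\left[\frac1M+\frac{g+\Lambda^2q_x^2}{B^2+v^2q_x^2}
+\frac{\Lambda^2q_y^2}{C^2+v^2q_x^2}\right]
=4\kappa\bar a\Lambda\sum_{\vec q\ne0}
\frac{B\,q_x^2|u_{\vec q}|^2}{B^2+v^2q_x^2}.
\label{identity}
\end{equation}
This holds at every amplitude and every $\Lambda$, and it reproduces
Eq.~(\ref{v1lim}) for small hexagons. For $\Lambda>0$ the right side is
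positive unless $u$ is independent of $x$. {\it In this limit, the only
patterns that can be at rest are stripes parallel to the tilt.} If
$\alpha\ge2\kappa$, then $g\ge0$, and every other pattern of the form
considered has $v>0$.

\section{Conclusions}
\label{concl}

We have solved the stability problem of the uniform tilted state in the model
of Ref.~\cite{rms}, for arbitrary wave vectors and arbitrary positive Frank and
splay constants. The boundary (\ref{thresholds}) has a longitudinal wave branch
and a transverse stationary branch. The latter, absent from the original
diagram, is lowered by exactly $\Lambda^2/(2K)$ and always comes first at
strong coupling.

The nonlinear theory accounts for several observations made in the simulations
of Ref.~\cite{rms}. Flowing droplet lattices are attracting solutions, and
their speed near threshold is given by Eqs.~(\ref{lawhex}) and (\ref{v1lim}).
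Their azimuth is practically frozen, because hexagonal symmetry cancels the
torque through fifth order in $\Lambda$.

For stripes no such cancellation occurs, and the theory predicts a reversal of
the tilt. The simulated traveling stripes have $\alpha<2\kappa$, the range in
which we find propagation along the tilt to be unstable. The growth rate
contains the small factor $\Lambda|U|^2$, which may explain why no reorientation
was reported at $\Lambda=0.01$. Those runs had finite amplitude and contained
defects, however, so our results do not decide their long-time behavior.

The laws of motion (\ref{lawhex}) and (\ref{lawstr}) hold for base patterns of
any amplitude, while the existence of such patterns has been established near
threshold in the Landau regime. The admissible ranges of $\delta$ and $\Lambda$
depend on the box. Long-wave modulations of patterns in an unbounded monolayer,
vortices and wave sources, and the effects of polarized light have not been
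treated here.

\end{document}
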